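\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}

\begin{document}
\title{A short proof that the binary hierarchy model is a\\ scale-invariant random spatial network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fastest routes in a binary hierarchy of roads gave the first example of a scale-invariant random spatial network; can one verify the axioms without first classifying those routes? We give a short self-contained proof of Aldous's theorem, for the original model and the whole range of its parameter. A count of crossings bounds the length of a route. An exchange of paths inside a strip confines minor roads to the ends of a route. A comparison with one explicit path forces routes from nearby points to merge.
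\end{abstract}

\section{Introduction}

A driver begins a trip on side streets, moves to faster and faster roads, and reverses the process near the destination. The picture is much the same whether the trip is ten miles or a thousand. Aldous \cite{A} idealized it as a \emph{scale-invariant random spatial network} (SIRSN). This is a random choice of route between each pair of points in the plane, whose law is unchanged by translation, rotation and scaling. Routes must not be too long, and away from their endpoints they must share a sparse network of major roads. The precise axioms are recalled in section \ref{sec-setup}.

To show that the axioms can be met, Aldous introduced the \emph{binary hierarchy model}. Place a horizontal and a vertical road at each odd multiple of $2^h$, for every $h\in\Ints$, and let travel on these roads cost $\gamma^h$ per unit length. Use cheapest paths as routes, breaking ties with Gaussian weights, and then randomize the position, orientation and scale of the picture. Our purpose is to give a simpler proof of the following result.

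\begin{Theorem}[Aldous \cite{A}]\label{T}
For every $1/2<\gamma<1$ the binary hierarchy model is a SIRSN. Moreover the ratio of route-length to Euclidean distance is bounded by a constant depending only on $\gamma$.
\end{Theorem}

\subsection{Outline of paper}

The proof occupies section \ref{sec-model} and uses no result of \cite{A}. The original argument shows that the turning points of a route form ``admissible'' sequences, built from height-monotone ones, and deduces its estimates from this description. To extend routes to the continuum, it then identifies the cheapest paths in a special configuration and shows that their competitors lose by a definite margin. We replace these steps by three direct arguments.
\begin{itemize}
\item A path that overshoots its destination has to come back, and it cannot use the same fast road both ways. This bounds route-length (Lemma \ref{Lcost}).
\item A minor road lies between two faster parallel roads, and a path that enters and leaves the strip between them does better to use those. This keeps minor roads near the ends of a route (Lemma \ref{Lstrip}).
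\item Near a suitable junction, a long route cannot afford to miss either of the two roads that meet there. So it passes through the junction (Lemma \ref{Lgate}).
\end{itemize}

\subsection{Earlier constructions}

The model is constructed in \cite[section 3]{A} and described informally by Aldous and Ganesan \cite{AG}. We know of no other proof of Theorem \ref{T}. A different SIRSN, based on Poisson lines with speed limits, was proposed in \cite{A} and established by the substantial work of Kendall \cite{Ke} and Kahn \cite{Ka}.

We keep the overall plan of \cite{A}: lattice routes, passage to the plane, and forced invariance. Our Propositions \ref{Plattice} and \ref{Pplane} and Lemma \ref{Lcost}(i) are versions of statements proved there, and Lemma \ref{Lstrip}(ii) is a relative of its Lemma 6 on rectangles. (Numbers refer to the 2012 arXiv version.) The idea of a junction that traps routes, and recurs at infinitely many scales, is Aldous's Lemma 10; it was reused for Poisson lines in \cite{Ke} and by Blanc, Curien and Kahn \cite{BCK}. The last step in our proof of Lemma \ref{Lgate} is his Lemma 3(iii), and the final summation over heights also follows \cite{A}. Our contribution is the three arguments above.

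\section{Technical setup}\label{sec-setup}

We restate the definition from \cite[section 2.2]{A}.

\paragraph{Some notation.} For $z=(x,y)$ write $|z|$ for the Euclidean norm and $\|z\|=|x|+|y|$. Euclidean discs $\disc(z,r)$ are closed. The \emph{edge-intensity} of a stationary random union of line segments is its mean length per unit area.

\paragraph{Routes and compatibility.} A \emph{route} between $z\ne z'$ is a self-avoiding curve of finite length, made of line segments that can accumulate only at $z$ and $z'$. It is identified with its reversal. Two routes are \emph{compatible} if they coincide between any two of their common points. Measurability refers to the topology in the appendix of \cite{A}. We need only that routes converge in this topology if they eventually agree with the limit outside arbitrarily short end pieces.

\paragraph{Statistics.} Given random routes $\RR(z,z')$, put $D_1=\len\RR(\origin,(1,0))$. Let $\Xi(\lambda)$ be an independent Poisson point process of intensity $\lambda$. Let $\ell$ be the edge-intensity of the union of the routes between points of $\Xi(1)$. Let $p(1)$ be the limit, as $\lambda\to\infty$, of the edge-intensity of
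\[
\EE(\lambda,1)=\bigcup_{\xi,\xi'\in\Xi(\lambda)}\RR(\xi,\xi')\setminus\bigl(\disc(\xi,1)\cup\disc(\xi',1)\bigr).
\]

\paragraph{Definition of a SIRSN.} The requirements are as follows.
\begin{itemize}
\item[(A1)] For each finite set of points, the routes between them are a.s.\ defined and pairwise compatible. Their joint laws are consistent and depend measurably on the points.
\item[(A2)] These laws are invariant under translation, rotation and scaling.
\item[(A3)] $1<\Ex D_1<\infty$, \ $\ell<\infty$ \ and \ $p(1)<\infty$.
\end{itemize}

\section{The binary hierarchy model}\label{sec-model}

Sections \ref{sec-lattice}--\ref{sec-gate} are deterministic. Randomness enters in section \ref{sec-random}, and the axioms are checked in section \ref{sec-complete}. Throughout, fix $1/2<\gamma<1$ and put
\[
\beta=\log_2(2\gamma)\in(0,1),\qquad\text{so that}\qquad\gamma^h=(2^h)^{\beta-1}.
\]

\subsection{Geodesics on the lattice}\label{sec-lattice}

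Take a nested sequence $\cdots\supset G_{-1}\supset G_0\supset G_1\supset\cdots$ of square grids, where $G_h$ is a translate of the grid of lines with vertex set $2^h\Ints^2$. The \emph{standard} hierarchy is the one with no translation. A \emph{road} is a line of some $G_h$. Its \emph{height} is the supremum of such $h$, and a road of height $h$ has \emph{rate} $\gamma^h$, where $\gamma^\infty=0$. Two roads cross at a \emph{junction}. We use two facts about the layout.
\begin{itemize}
\item[(F1)] Of two parallel roads at most $s$ apart, at least one has rate $\ge s^{\beta-1}$. Indeed the smaller of their heights satisfies $2^h\le s$.
\item[(F2)] A road of finite height $h$ is the midline of an open strip of width $2^{h+1}$, which we call \emph{its strip}. The two boundary roads have height $>h$, and the other parallel roads in the strip have height $<h$.
\end{itemize}

A \emph{path} is a finite walk along the edges of some $G_m$. Its \emph{cost} is the sum over its edges of length times rate. A \emph{geodesic} in $G_m$ is a self-avoiding path that is cheapest among the paths in $G_m$ with its endpoints. Erasing loops does not increase cost, so subpaths of geodesics are geodesics.

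\begin{Proposition}\label{Plattice}
Let $z\ne z'$ be vertices of $G_m$. The set of geodesics between them is finite and non-empty, and is the same for all such $m$. There is a constant $K$, depending only on $\gamma$, such that every one of these geodesics has the following properties.\\
(a) Its length is at most $K\|z-z'\|$.\\
(b) If it contains a segment of a road of height $h$, then each point $w$ of that segment satisfies $\min(\|w-z\|,\|w-z'\|)\le K2^h$.
\end{Proposition}

The proof takes the next two sections.

\subsection{Two bounds on cost}

Write $[z]_h$ for the vertex of $G_h$ obtained by rounding down both coordinates of $z$, and put $C=8/(1-2^{-\beta})$.

\begin{Lemma}\label{Lcost}
Let $z\neq z'$ be vertices of $G_m$ and let $d=\|z-z'\|$.\\
(i) Some path in $G_m$ from $z$ to $z'$ has cost at most $Cd^\beta$.\\
(ii) Every self-avoiding path of length $\Lambda$ from $z$ to $z'$ has cost at least $\frac12(\Lambda-d)\Lambda^{\beta-1}$.
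\end{Lemma}

\proof
(i) Choose $k\ge m$ with $2^{k-1}<d\le2^k$. Go from $z=[z]_m$ through $[z]_{m+1},\dots,[z]_k$, then through $[z']_k,\dots,[z']_m=z'$. For each $h\le k$ this takes at most four edges of $G_h$, each of cost at most $2^{\beta h}$. The total is at most $4\sum_{h\le k}2^{\beta h}\le Cd^\beta$.

(ii) Call an edge \emph{slow} if its rate is at least $\Lambda^{\beta-1}$, and let $\Lambda^*$ be the total length of the slow edges of the path. By (F1), the horizontal edges of the path that are not slow all lie on one road. Take a vertical line $x=t$ containing no vertex of the path. Suppose the path crosses it $N$ times, of which $N^*$ are on slow edges. Self-avoidance gives $N\le N^*+1$. If the line does not separate $z$ from $z'$ then $N$ is even, and hence $N\le2N^*$. In either case
\[
N\le 2N^*+1\{\text{the line separates $z$ from $z'$}\}.
\]
Integrating over $t$, and adding the same bound for horizontal lines, gives $\Lambda\le2\Lambda^*+d$. The cost is at least $\Lambda^*\Lambda^{\beta-1}$.
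\qed

Since $0<\beta<1$, we can fix $K\ge1$ so large that
\begin{equation}\label{K}
t-1>2Ct^{1-\beta}\quad\text{and}\quad t-2>Ct^\beta\qquad\text{for all }t>K.
\end{equation}
If a self-avoiding path from $z$ to $z'$ has length $td$ and cost at most $Cd^\beta$, then (ii) gives $t-1\le2Ct^{1-\beta}$, so $t\le K$. There are finitely many such paths in $G_m$, and by (i) there is at least one. So geodesics in $G_m$ exist, are finite in number, and satisfy Proposition \ref{Plattice}(a).

\subsection{Geodesics in a strip}

\begin{Lemma}\label{Lstrip}
Let $L$ be a road of finite height $h$, with strip $S$, and let $P$ be a geodesic in $G_m$ from $z$ to $z'$.\\
(i) If $P$ lies in $S$, except possibly for its endpoints, then $\|z-z'\|\le K2^h$.\\
(ii) If $P$ contains an edge $e$ of $L$, then $P$ stays in $S$ all the way from $e$ to one of its endpoints.
\end{Lemma}

\proof
We may take $L$ vertical.

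(i) Write $\|z-z'\|=t2^h$. The vertical length of $P$ is at least $(t-2)2^h$, and is traveled at rate at least $\gamma^h$. By Lemma \ref{Lcost}(i) we get $t-2\le Ct^\beta$, so $t\le K$.

(ii) If not, $P$ has a subpath $Q$ that contains $e$, has both ends on the boundary of $S$, and otherwise lies in $S$. Let $M$ be a horizontal road of least rate among those used by $Q$. Replace $Q$ by the path that follows the boundary of $S$ to $M$, crosses along $M$ if the ends of $Q$ are on opposite sides, and follows the boundary to the end of $Q$ (Figure 1). This path lies in $G_m$. Its horizontal length is no greater than that of $Q$, and so neither is its horizontal cost. Its vertical length is also no greater, because $Q$ visits $M$, and is traveled at rate $\le\gamma^{h+1}$ instead of $\ge\gamma^h$. Since $Q$ contains the vertical edge $e$, the new path is strictly cheaper, a contradiction.
\qed

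\begin{center}
\setlength{\unitlength}{0.08in}
\begin{picture}(38,15)(0,-2.5)
\multiput(0,0)(6,0){3}{\line(0,1){12}}
\multiput(24,0)(6,0){3}{\line(0,1){12}}
\multiput(0,6)(24,0){2}{\line(1,0){12}}
\multiput(5.3,-2)(24,0){2}{$L$}
\multiput(12.6,5.4)(24,0){2}{$M$}
\multiput(0,1)(24,0){2}{\circle*{0.8}}
\multiput(12,10)(24,0){2}{\circle*{0.8}}
\linethickness{1.8pt}
\put(0,1){\line(1,0){3}}
\put(3,1){\line(0,1){5}}
\put(3,6){\line(1,0){3}}
\put(6,6){\line(0,1){4}}
\put(6,10){\line(1,0){6}}
\put(24,1){\line(0,1){5}}
\put(24,6){\line(1,0){12}}
\put(36,6){\line(0,1){4}}
\end{picture}

{\bf Figure 1.} {\small The subpath $Q$ (left) and its cheaper replacement (right).}
\end{center}

\noindent{\bf Proof of Proposition \ref{Plattice}.}
Suppose $z,z'$ are vertices of $G_H$, where $H>m$. The strip of a road of height $h<H$ contains no vertex of $G_H$, so by (ii) no geodesic in $G_m$ from $z$ to $z'$ uses such a road. Thus $G_m$ and $G_H$ have the same geodesics from $z$ to $z'$.

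It remains to prove (b). Junctions are dense on every road, so we may assume that $w$ is a junction, and decrease $m$ to make it a vertex. By (ii) the geodesic stays in the strip from $w$ to one endpoint. Apply (i) to this piece.
\qed

\subsection{A junction that routes cannot avoid}\label{sec-gate}

\begin{Lemma}\label{Lgate}
There are an integer $n\ge1$ and a non-empty open rectangle $\Sigma\subset(0,1)^2$, depending only on $\gamma$, with the following property. Let $g$ be the junction of a vertical road of height $k$ and a horizontal road of height at least $k+n$. If $z,z'$ are junctions with $z\in g+2^k\Sigma$ and $\|z-z'\|>K2^k$, then every geodesic from $z$ to $z'$ passes through $g$.
\end{Lemma}

\proof
Put $c=(K+1)^{\beta-1}$ and $\eps=c/10$. Choose $0<\delta<1/2$ and $n\ge1$ so that
\[
\eta:=C\delta^\beta+\gamma^n<\eps(1/\gamma-1),
\]
and note that then $\eta<\eps$. Let $\Sigma=(0,\delta)\times(\eps,2\eps)$. Scaling by $2^{-k}$ lowers all heights by $k$ and multiplies all costs by a constant, so we may take $k=0$ and $g=\origin$. Write $z=(a,b)$.

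By Lemma \ref{Lstrip}(i) the geodesic must leave the strip $|x|<1$ of the $y$-axis. Let $P$ be its initial part, up to the first point $w=(\pm1,v)$ on the boundary. By the same lemma the vertices of $P$ are within $K$ of $z$, and so within $K+1$ of the $x$-axis. Hence the roads available to $P$ are as follows.
\begin{itemize}
\item The $y$-axis has rate $1$. By (F2), any other vertical road used by $P$ has rate at least $1/\gamma$.
\item The $x$-axis has rate at most $\gamma^n<c$. By (F1), any other horizontal road used by $P$ has rate at least $c$.
\end{itemize}
Compare $P$ with the path $z\to(0,b)\to\origin\to(\pm1,0)\to w$, whose first leg is given by Lemma \ref{Lcost}(i) and whose other legs are straight. This shows that
\begin{equation}\label{compare}
\cost(P)\le C\delta^\beta+b+\gamma^n+|v|=b+|v|+\eta.
\end{equation}
If $P$ missed the $x$-axis, then adding its vertical and horizontal costs would give
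\[
\cost(P)\ge(|v|-b)+c(1-\delta)>|v|-b+5\eps>b+|v|+\eta.
\]
If $P$ met the $x$-axis but missed the $y$-axis, then its vertical cost alone would give
\[
\cost(P)\ge(b+|v|)/\gamma>b+|v|+\eta.
\]
Both contradict (\ref{compare}), so $P$ meets both axes. Each axis has strictly smaller rate than any other parallel road used by $P$. The part of $P$ between a point on one axis and a point on the other must therefore run along the axes, since otherwise the two-segment path through $\origin$ would be cheaper. So $P$ contains $\origin$.
\qed

\subsection{Randomizing the lattice and breaking ties}\label{sec-random}

Let $(\omega_j,\ j\in\Ints)$ be independent and uniform on $\{0,1\}^2$, and put
\[
(U_h,V_h)=\sum_{j<h}2^j\omega_j .
\]
From now on $G_h$ is the grid with vertex set $2^h\Ints^2-(U_h,V_h)$. These grids are nested. Each $G_h$ is a uniformly random translate, and determines all the finer grids, so this uniformity characterizes the law of the hierarchy. The law is therefore invariant under translation, and under doubling the picture while raising heights by one. The chance that $G_h$ meets a given bounded set tends to $0$ as $h\to\infty$, so a.s.\ all heights are finite and all rates are positive.

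Given the roads, put an independent white noise on each, and let the \emph{weight} of a path be the total noise on its edges. Thus the edges of $G_m$ have independent Normal$(0,2^m)$ weights, which add up when edges are joined. There are countably many paths, and a.s.\ distinct self-avoiding paths with the same endpoints have distinct weights. For junctions $z,z'$ let $\rho(z,z')$ be the geodesic of least weight. Then
\begin{equation}\label{sub}
\text{the part of $\rho(z,z')$ between two of its junctions $u,u'$ is $\rho(u,u')$.}
\end{equation}
Otherwise, substituting $\rho(u,u')$ would give a path of the same cost and smaller weight. This path would be self-avoiding, because rates are positive, and so would be a geodesic.

\subsection{Extension to the plane}

Call $g$ a \emph{gate of level $k$} for a point $z\in\Reals^2$ if $g$ is a junction as in Lemma \ref{Lgate} and $z\in g+2^k\Sigma$. In that case $z\notin G_k$ and $\|z-g\|<2^{k+1}$. Call $z$ \emph{good} if it has gates of arbitrarily negative level. A good point lies on no road.

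\begin{Lemma}\label{Lgood}
Each fixed point is a.s.\ good.
\end{Lemma}

\proof
By translation invariance it is enough to consider the origin. Let $F_k$ be the event that $(U_{k+1}-2^k,\,V_{k+n})\in2^k\Sigma$. On $F_k$, the point $(2^k-U_{k+1},\,-V_{k+n})$ is a gate of level $k$ for the origin. Each $F_k$ has probability $2^{-n-1}\mathrm{area}(\Sigma)$, so with positive probability $F_k$ occurs for infinitely many negative $k$. This is a tail event for $(\omega_{-1},\omega_{-2},\dots)$, because $F_k$ involves only the $\omega_j$ with $j<k+n$. By Kolmogorov's zero-one law it has probability one.
\qed

\begin{Proposition}\label{Pplane}
Almost surely, for all good $z\ne z'$ there is a route $\RR_0(z,z')$ such that, whenever junctions $z_j\to z$ and $z_j'\to z'$, we have for each $H$
\begin{equation}\label{limit}
\rho(z_j,z_j')\cap G_H=\RR_0(z,z')\cap G_H\qquad\text{for all large }j.
\end{equation}
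These routes are pairwise compatible and satisfy (a) and (b) of Proposition \ref{Plattice}.
\end{Proposition}

\proof
For $i\ge1$ put $r_i=\|z-z'\|/(3i)$. Choose gates $g_i$ for $z$ and $g_i'$ for $z'$ whose levels $k$ satisfy $K2^{k+1}\le r_i$. Then $g_i\to z$ and $g_i'\to z'$.

Fix $i$, and take junctions $z_j\to z$ and $z_j'\to z'$. For large $j$ we have $\|z_j-z_j'\|>2r_i$, and $g_i,g_i'$ are gates for $z_j,z_j'$ because $\Sigma$ is open. By Lemma \ref{Lgate}, $\rho(z_j,z_j')$ passes through both gates. By Proposition \ref{Plattice}(a), its pieces from $z_j$ to $g_i$ and from $z_j'$ to $g_i'$ have length at most $r_i$, so they are disjoint. With (\ref{sub}) this gives the following.
\begin{quote}
$(*)$ For all large $j$, the path $\rho(z_j,z_j')$ consists of $\rho(g_i,g_i')$ and two end pieces, each of length at most $r_i$.
\end{quote}
Applying $(*)$ to the sequence $(g_j,g_j')$, we can pass to a subsequence along which each path $\rho(g_i,g_i')$ extends the previous one. Let $\RR_0(z,z')$ be their union, together with $z$ and $z'$. This is a route, and it inherits (a) and (b). It too consists of $\rho(g_i,g_i')$ and two end pieces of length at most $r_i$. Since $z$ and $z'$ lie off the closed set $G_H$, all these end pieces miss $G_H$ once $i$ is large. So (\ref{limit}) follows from $(*)$.

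By (\ref{sub}), two of these routes coincide between any two common junctions. For compatibility it is thus enough to see that each common point is a limit of common junctions. A common point on a road is either a junction or lies inside a shared segment. A common point on no road is an endpoint of both routes, and then both contain all its gates of sufficiently negative level.
\qed

\subsection{Completing the construction}\label{sec-complete}

The law of $\RR_0$ is invariant under translation. It is also invariant under doubling, which (in law) only multiplies costs and weights by positive constants. Take $\tau$ uniform on $[0,1]$ and $\Theta$ uniform on $[0,2\pi]$, independent of each other and of $\RR_0$. Let $\phi$ be rotation by $\Theta$ followed by scaling by $2^{-\tau}$. The \emph{binary hierarchy model} is
\[
\RR(z,z')=\phi\,\RR_0(\phi^{-1}z,\phi^{-1}z').
\]

\noindent{\bf Proof of Theorem \ref{T}.}
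Lemma \ref{Lgood} and Proposition \ref{Pplane} give compatible routes on any fixed finite set. Their laws are consistent because they come from a single process. By $(*)$, the route $\RR_0(z,z')$ is the limit of $\rho([z]_m,[z']_m)$ as $m\to-\infty$, and each of these is selected from finitely many paths by comparing costs and weights. So routes are jointly measurable in their endpoints and the randomness. This proves (A1), and Fubini's theorem shows that a.s.\ the routes between all points of $\Xi(\lambda)$ are defined.

Given $(\tau,\Theta)$, the law of $\RR$ is translation-invariant and depends only on $(\tau\bmod1,\ \Theta\bmod2\pi)$. A further scaling or rotation merely shifts this uniform point of the torus. This proves (A2).

Property (a) gives $\len\RR(z,z')\le\sqrt2K|z-z'|$, which is the last assertion of the theorem. Routes run parallel to the rotated axes, so $D_1\ge|\cos\Theta|+|\sin\Theta|$. Hence
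\[
4/\pi\le\Ex D_1\le\sqrt2K.
\]

Finally, condition on $\phi$ and put $s=2^{h-\tau}$. The images under $\phi$ of the roads of height $h$ have edge-intensity $1/s$. By (b), a route can use such a road only within Euclidean distance $Ks$ of one of its endpoints. So these roads contribute to $\EE(\lambda,1)$ only if $Ks\ge1$. Likewise they contribute to $\ell$ only at places within $Ks$ of a point of $\Xi(1)$, and a given place has this property with probability at most $\min(1,\pi K^2s^2)$, independently of the roads. Summing over $h$ and averaging over $\tau$ amounts to integrating against $ds/(s\log2)$. Therefore
\[
p(1)\le\frac1{\log2}\int_{1/K}^\infty\frac{ds}{s^2}=\frac K{\log2},
\qquad
\ell\le\frac1{\log2}\int_0^\infty\min(1,\pi K^2s^2)\,\frac{ds}{s^2}=\frac{2\sqrt\pi\,K}{\log2}.
\]
This proves (A3).
\qed

\subsection{Remarks on section \ref{sec-model}}

The process $\RR$ is the model of \cite{A}, with its steps taken in a different order. There, one starts from the standard hierarchy, with the same rates, weights and limit rule (\ref{limit}). One then translates by $-(U_N,V_N)$, lets $N\to\infty$, and applies $\phi$. The translated standard hierarchy has the same grids $G_h$ as ours for all $h\le N$. So in any bounded window missed by $G_N$ the two systems have the same roads and heights, and can be given the same weights. By Proposition \ref{Plattice}(a), in either system the routes between points of a fixed bounded set stay in a fixed bounded window. The chance that $G_N$ misses this window tends to $1$, so the limit process in \cite{A} is our $\RR_0$.

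\section{Final discussion}

The Gaussian law plays little part. The proof needs only weights that are additive along paths, that a.s.\ distinguish between geodesics, and whose law is invariant under translation and, up to a positive factor, under doubling.

The constant $K$ in (\ref{K}) is crude, and it diverges at both ends of the range $1/2<\gamma<1$. The argument does not determine how $\Ex D_1$, $\ell$ and $p(1)$ really behave in those limits. That would be of interest for the question, raised in \cite[section 8.2]{A}, of which values of these three statistics a SIRSN can attain.

\end{document}
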